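\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Finiteness for matroid complexes by counting around one basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sphere of positive dimension has triangulations with arbitrarily many vertices. In contrast, Castillo and Samper showed that only finitely many loopless matroids of rank $d$ have an independence complex with top $h$-number $k>0$. We prove this in a few lines from the definitions. An element of a basis can be exchanged for at most $k$ other elements, and every element outside the basis takes part in such an exchange, so there are at most $d(k+1)$ elements in all. We also give short proofs of the companion theorems for broken circuit complexes and geometric lattices.
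\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary reason why the topology of a matroid limits its size. Bj\"orner's survey \cite{bjorner} treats three complexes built from a matroid: the independence complex, the broken circuit complex, and the order complex of the lattice of flats. Each has the homotopy type of a wedge of spheres of top dimension, and its last $h$-number counts the spheres. Castillo and Samper \cite{CS} asked how many matroids share a given dimension and a given positive number of spheres. Under natural nondegeneracy conditions they found the number to be finite for each of the three complexes.

All the theorems below are known, and our contribution is to the proofs. We go through the three complexes in turn.

\subsection{Independence complexes}
The main theorem of \cite{CS} is the second assertion of the following statement.

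\begin{theorem}\label{thm:main}
Fix positive integers $d$ and $k$. A loopless matroid $M$ of rank $d$ with $h_d(\II(M))=k$ has at most $d(k+1)$ elements. In particular, such matroids fall into finitely many isomorphism classes.
\end{theorem}

The bound amounts to $h_1\le dh_d$, which is what Stanley's conjecture on pure $O$-sequences \cite{Stanley77} predicts. Four proofs of finiteness appear in \cite[Section 3]{CS}, and each starts from a structure theorem. They use, in order, Bj\"orner's homology basis \cite{bjorner}, Chari's ear decomposition \cite{Chari}, the poset of internally passive sets studied by Dawson and Las Vergnas \cite{Dawson,LasV}, and a decomposition of the $h$-polynomial due to Klee and Samper \cite{KS}. The third is the shortest and gives the same bound as ours. It needs the interpretation of the $h$-vector by activities, together with the theorem that all maximal elements of that poset have the same rank.

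The earlier work closest to ours uses deletion and contraction. Bj\"orner \cite[Proposition 7.5.3]{bjorner} obtains $h_1\le h_d$ for connected matroids without coloops by an induction on Tutte polynomials. Swartz \cite[Section 6]{Swartz} finds the best bound on every $h_i$ in terms of $d$ and $h_d$. He passes to the broken circuit complex of the free coextension, where he runs a three-case induction on series classes and parallel connections.

Our proof uses induction only to see that $h_d$ is never negative. It follows that, in the absence of coloops, contraction cannot increase the top $h$-number. Contracting all but one element of a basis leaves a set of isolated points, so there are at most $k+1$ of these points. The $d$ sets of points obtained from one basis cover the matroid. No shellings, homology, activities, duality or connectivity are involved, and no result is quoted.

The ingredients are classical. The recurrence is that of the Tutte evaluation $T_M(0,1)$, and comparing Tutte invariants of a matroid with those of its minors goes back to Brylawski \cite{Bry72}. Covering a matroid by the fundamental cocircuits of a basis is a standard device; see \cite{LO} for finer bounds on size in terms of circuits and cocircuits. We have not seen these ingredients combined to prove Theorem~\ref{thm:main}.

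\subsection{Broken circuit complexes}
The same plan, which is to bound the minors of small rank and then count, gives \cite[Theorem 1.3]{CS}.

\begin{theorem}\label{thm:nbc}
Fix positive integers $d$ and $k$. Up to isomorphism, only finitely many simple connected ordered matroids $(M,<)$ of rank $d$ satisfy $h_{d-1}(\overline{BC}_<(M))=k$.
\end{theorem}

In \cite{CS} this is read off from the inequalities of \cite[Theorem 5.4]{Swartz}, which extend work of Brylawski \cite{Bry77}. Our argument relies on three standard facts, stated in Section~\ref{sec:broken}, and gives a weaker bound than those inequalities do.

\subsection{Geometric lattices}
The last statement contains \cite[Theorem 1.5]{CS}. Its rank-free part originates in an exercise of Stanley \cite[Chapter 3, Exercise 100(d)]{EC1}.

\begin{theorem}\label{thm:flats}
A simple matroid $M$ with $|\mu(\LL(M))|=k$ has at most $k^2-1$ elements that are not coloops. Hence, up to isomorphism, there are finitely many such matroids of each rank, and finitely many without coloops in all ranks together.
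\end{theorem}

Castillo and Samper prove the rank-free part through broken circuit complexes, and then deduce a version of Theorem~\ref{thm:main} for cosimple matroids. Going in the opposite direction turns out to be shorter.

Section~\ref{sec:def} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the rest of Section~\ref{sec:ind} gives two refinements. Sections~\ref{sec:broken} and~\ref{sec:lattices} prove Theorems~\ref{thm:nbc} and~\ref{thm:flats}, and Section~\ref{sec:questions} closes with a question.

\section{Definitions and notation}\label{sec:def}

\subsection{Simplicial complexes}
Let $\Delta$ be a simplicial complex whose largest faces have $d$ elements. Its $h$-numbers are defined by
\[
\sum_{i=0}^d h_i(\Delta)\,t^i=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
\]
Thus $h_1+d$ is the number of vertices, and $h_d=\sum_{F\in\Delta}(-1)^{d-|F|}$ is the reduced Euler characteristic up to sign.

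\subsection{Matroids}
Our terminology follows \cite{Oxley}. The independent sets of a matroid $M$ on a finite set $E$ form a complex $\II(M)$. Its maximal faces are the \emph{bases}, and their common size is the \emph{rank} $r(M)$. We use the augmentation axiom in this form:
\begin{itemize}
\item[(A)] If $I$ is independent and $B$ is a basis, then some basis $B'$ satisfies $I\subseteq B'\subseteq I\cup B$.
\end{itemize}
A \emph{loop} lies in no basis, and a \emph{coloop} lies in every basis. We allow loops, because contraction creates them. They have no effect on $\II(M)$.

The \emph{deletion} $M\backslash e$ is the matroid on $E-e$ whose independent sets are those of $M$ that avoid $e$. It has rank $r(M)$ unless $e$ is a coloop. For independent $I$, the \emph{contraction} $M/I$ is the matroid on $E-I$ in which $J$ is independent when $I\cup J$ is independent in $M$. It has rank $r(M)-|I|$. We abbreviate the top $h$-number of $\II(M)$ to
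\[
\kappa(M)=\sum_{I\in\II(M)}(-1)^{r(M)-|I|}.
\]

A matroid is \emph{simple} if every set of at most two elements is independent. It is \emph{cosimple} if every such set is avoided by some basis, that is, if the dual $M^*$ is simple. The uniform matroid of rank $r$ on $m$ elements is $U_{r,m}$. Given a linear order on $E$, a \emph{broken circuit} is a circuit minus its least element. The sets containing no broken circuit form the complex $BC_<(M)$, and removing its cone points gives $\overline{BC}_<(M)$.

\subsection{Geometric lattices}
The flats of $M$, ordered by inclusion, form the lattice $\LL(M)$. Flats of rank one and two are called \emph{points} and \emph{lines}. If $M$ is simple, the M\"obius function is determined by requiring $\sum_{G\subseteq F}\mu(\emptyset,G)$, summed over flats $G$, to be $1$ for $F=\emptyset$ and $0$ for every other flat $F$. We put $\mu(\LL(M))=\mu(\emptyset,E)$.

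\section{Independence complexes}\label{sec:ind}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{lem:rec}
If $M$ has a coloop, then $\kappa(M)=0$. If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{eq:rec}
\kappa(M)=\kappa(M\backslash e)+\kappa(M/e).
\end{equation}
Consequently $\kappa(M)\ge0$ for every matroid $M$.
\end{lemma}

\begin{proof}
Adding or removing a coloop matches the independent sets in pairs of opposite sign. For \eqref{eq:rec}, the independent sets avoiding $e$ contribute $\kappa(M\backslash e)$, and those containing $e$ contribute $\kappa(M/e)$. If neither rule applies, then every element is a loop and $\kappa(M)=1$. So $\kappa\ge0$ by induction on $|E|$.
\end{proof}

\begin{lemma}\label{lem:mono}
If $M$ has no coloops and $I$ is independent, then $M/I$ has no coloops and $\kappa(M/I)\le\kappa(M)$.
\end{lemma}

\begin{proof}
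For $x\notin I$, apply (A) to $I$ and a basis avoiding $x$. The resulting basis contains $I$ and avoids $x$, so $x$ is not a coloop of $M/I$. The same holds for subsets of $I$. Therefore, when the elements of $I$ are contracted one at a time, none is a loop or a coloop at its turn. By Lemma~\ref{lem:rec}, no step increases $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\kappa(M)=k>0$, there are no coloops. Fix a basis $B$, and for $b\in B$ let
\[
D_b=\{x\in E:\ (B-b)\cup\{x\}\text{ is a basis}\}.
\]
The independent sets of $M/(B-b)$ are the empty set and the singletons in $D_b$. Hence Lemma~\ref{lem:mono} gives
\[
|D_b|-1=\kappa\bigl(M/(B-b)\bigr)\le k.
\]
Every $x\in E$ lies in some $D_b$, by (A) applied to $\{x\}$ and $B$. So $|E|\le d(k+1)$, and there are only finitely many matroids on a set of bounded size.
\end{proof}

\begin{remark}
The set $D_b$ is the fundamental cocircuit of $b$. The proof shows where matroids differ from general complexes. The boundary of an $m$-gon has $h_2=1$, and the analogous sets $D_b$ have two elements each, as they should. For $m\ge5$, however, they fail to cover the vertices.
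\end{remark}

\subsection{Two refinements}
First we drop the rank hypothesis for cosimple matroids, which recovers \cite[Corollary 5.5]{CS}. Note that Lemma~\ref{lem:mono}, applied to a basis, gives
\begin{equation}\label{eq:pos}
\kappa(M)\ge1\quad\text{whenever $M$ has no coloops.}
\end{equation}

\begin{corollary}\label{cor:cosimple}
A cosimple matroid $M$ with $\kappa(M)=k$ has rank at most $k-1$, and it has at most $k^2-1$ elements that are not loops.
\end{corollary}

\begin{proof}
We show $\kappa(M)\ge r(M)+1$ by induction on the rank. In rank zero both sides equal $1$, and all elements are loops. Otherwise take a nonloop $e$. Since $M$ is cosimple, neither $M$ nor $M\backslash e$ has a coloop. By (A), a subset of $E-e$ avoided by a basis of $M$ is also avoided by a basis containing $e$, so $M/e$ is cosimple. Then \eqref{eq:rec}, \eqref{eq:pos} and induction give
\[
\kappa(M)\ge1+\kappa(M/e)\ge1+r(M).
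\]
Now remove the loops and apply Theorem~\ref{thm:main} with $d\le k-1$.
\end{proof}

The rank inequality just proved is the dual form of a bound of Dowling and Wilson \cite{DW} on the M\"obius number.

Next we recover the sharp bounds of Swartz \cite[Section 6]{Swartz}, which are reproved with ear decompositions in \cite[Theorem 3.3]{CS}. They are not needed for any of the finiteness theorems. Put $h(M)=\sum_i h_i(\II(M))t^i$, and compare polynomials coefficient by coefficient. Sorting the independent sets by whether they contain $e$ gives
\begin{equation}\label{eq:hrec}
h(M)=\begin{cases}
h(M\backslash e)&\text{if $e$ is a loop,}\\
h(M/e)&\text{if $e$ is a coloop,}\\
h(M\backslash e)+t\,h(M/e)&\text{otherwise.}
\end{cases}
\end{equation}
The empty matroid has $h=1$, so $h(M)\ge0$ by induction. It follows that $h(M\backslash e)\le h(M)$ whenever $e$ is not a coloop.

\begin{theorem}[Swartz]\label{thm:sharp}
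If $M$ has rank $d\ge1$, no coloops, and $\kappa(M)=k$, then
\[
h(M)\le(1+t)^{d-1}(1+kt).
\]
In particular, $\II(M)$ has at most $2d+k-1$ vertices.
\end{theorem}

\begin{proof}
We use induction on $|E|$. Equality holds if $d=1$, so let $d\ge2$ and take a nonloop $e$. By Lemma~\ref{lem:mono}, $M/e$ has no coloops.

Suppose that $M\backslash e$ has no coloops either. Put $j=\kappa(M/e)$, so that $\kappa(M\backslash e)=k-j$. By \eqref{eq:pos} we have $1+jt\le j(1+t)$. Hence
\[
h(M)\le(1+t)^{d-1}\bigl(1+(k-j)t\bigr)+t(1+t)^{d-2}(1+jt)\le(1+t)^{d-1}(1+kt).
\]

Suppose instead that $M\backslash e$ has a coloop $f$. Since $M/f$ has no coloops,
\[
h(M\backslash e)=h\bigl((M\backslash e)/f\bigr)=h\bigl((M/f)\backslash e\bigr)\le h(M/f).
\]
By Lemma~\ref{lem:mono} and induction, both $h(M/e)$ and $h(M/f)$ are at most $(1+t)^{d-2}(1+kt)$. Now apply \eqref{eq:hrec}.

The coefficient of $t$ gives $h_1\le d-1+k$, which is the bound on vertices.
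\end{proof}

The direct sum of $U_{1,k+1}$ and $d-1$ copies of $U_{1,2}$ attains equality. Using Theorem~\ref{thm:sharp} in place of Theorem~\ref{thm:main} lowers $k^2-1$ to $3(k-1)$ in Corollary~\ref{cor:cosimple}, and hence in Theorem~\ref{thm:flats}.

\section{Broken circuit complexes}\label{sec:broken}

The role of $\kappa$ is now played by Crapo's invariant $\beta(M)=(-1)^{r(M)}\sum_{S\subseteq E}(-1)^{|S|}r(S)$. A direct computation gives $\beta(U_{2,m})=m-2$ for $m\ge2$. We quote three facts.
\begin{enumerate}
\item[(B1)] If $M$ is connected of rank $d\ge2$, then $h_{d-1}(\overline{BC}_<(M))=\beta(M)$ for every order \cite{bjorner}.
\item[(B2)] Every matroid has $\beta(M)\ge0$, and $\beta(M)=\beta(M\backslash e)+\beta(M/e)$ when $e$ is neither a loop nor a coloop \cite{Crapo}.
\item[(B3)] If $N$ is a connected minor of a connected matroid $M$ and $e\in E(M)-E(N)$, then one of $M\backslash e$ and $M/e$ is connected and has $N$ as a minor \cite[Section 4.3]{Oxley}.
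\end{enumerate}
The counting step is due to Kung \cite{Kung}, and a similar induction appears in \cite[Theorem 5.1]{CS}. We include the proof.

\begin{lemma}[Kung]\label{lem:kung}
Let $q\ge1$. A matroid of rank $d\ge1$ with no $U_{2,q+2}$ minor has at most $1+q+\dots+q^{d-1}$ points.
\end{lemma}

\begin{proof}
This is clear for $d=1$. For $d\ge2$ take a nonloop $e$. The lines through $e$ correspond to the points of $M/e$, and together they contain all points of $M$. Each has at most $q$ points besides the one containing $e$. Now apply induction to $M/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbc}]
There is one simple matroid of rank one, so let $d\ge2$. Then $\beta(M)=k$ by (B1). Suppose that $M$ has a minor $N\cong U_{2,k+3}$. By (B3) we can pass from $M$ to $N$ through connected matroids, removing one element at a time. These matroids have more than one element, so they have no loops or coloops. By (B2) no step increases $\beta$, and so $k+1=\beta(N)\le k$, a contradiction.

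Lemma~\ref{lem:kung} with $q=k+1$ now bounds the number of points of $M$, which is $|E|$ because $M$ is simple. A set of bounded size carries finitely many matroids and finitely many orders.
\end{proof}

\section{Order complexes of geometric lattices}\label{sec:lattices}

Up to sign, the reduced Euler characteristic of the order complex of the proper part of $\LL(M)$ is $\mu(\LL(M))$. A classical identity (see \cite[Proposition 7.4.7]{bjorner}) carries this number back to an independence complex.

\begin{lemma}\label{lem:dual}
If $M$ is simple, then $|\mu(\LL(M))|=\kappa(M^*)$.
\end{lemma}

\begin{proof}
For a flat $F$, let $g(F)$ be the sum of $(-1)^{|S|}$ over the sets $S$ with closure $F$. Then $\sum_{G\subseteq F}g(G)=\sum_{S\subseteq F}(-1)^{|S|}$, which is $1$ for $F=\emptyset$ and $0$ otherwise. So $g(F)=\mu(\emptyset,F)$. The sets with closure $E$ are the complements of the independent sets of $M^*$. Hence $g(E)=\pm\kappa(M^*)$, and $\kappa(M^*)\ge0$ by Lemma~\ref{lem:rec}.
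\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flats}]
The matroid $M^*$ is cosimple, its loops are the coloops of $M$, and $\kappa(M^*)=k$ by Lemma~\ref{lem:dual}. Corollary~\ref{cor:cosimple} gives the bound $k^2-1$. Both finiteness assertions follow, since a matroid of rank $d$ has at most $d$ coloops.
\end{proof}

\section{Further questions}\label{sec:questions}

For independence complexes, Section~\ref{sec:ind} reaches the best possible bounds. For broken circuit complexes our bound is exponential in the rank, whereas the results of Brylawski and Swartz \cite{Bry77,Swartz} give $|E|\le2d+\beta(M)-2$ for simple connected matroids of rank $d\ge2$.

\begin{question}
Can a bound that is polynomial in $d$ and $\beta(M)$ be obtained by counting around a single well-chosen basis, as in the proof of Theorem~\ref{thm:main}?
\end{question}

\end{document}
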